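\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\con}{\mathrm{con}}

\begin{document}

\title[Twisted loops and reduced loop homology]{Twisted loops and reduced loop homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cieliebak and Oancea showed by means of Floer theory that the loop product and the loop coproduct make reduced loop homology into a unital infinitesimal anti-symmetric bialgebra. We give a short topological proof. Loops are replaced by paths whose endpoints differ by the flow of a vector field, and each axiom becomes an identity between two ways of cutting or joining such paths. In characteristic zero the proof also covers surfaces.
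\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction}\label{sec:intro}

This note is about the compatibility of the two basic operations of string topology. Fix a coefficient field $\K$ and a closed connected $\K$-oriented manifold $M$ of dimension $n\ge1$, with Euler characteristic $\chi$ and base point $q$. Let $\Lambda\supset\Lambda_0$ be its spaces of free and of constant loops, and write $\HH_*=H_{*+n}$. The \emph{loop product} $\mu$ of Chas and Sullivan~\cite{CS} makes $\HH_*\Lambda$ into an associative, graded commutative algebra with unit $\eta$. The \emph{loop coproduct} of Sullivan~\cite{Su} and Goresky--Hingston~\cite{GH} has degree $1-2n$ and lives on a different space, $\HH_*(\Lambda,\Lambda_0)$. Cieliebak and Oancea brought the two together on \emph{reduced loop homology}
$$
\ol\HH_*\Lambda=\HH_*\Lambda/\K\,\chi[q].
$$
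We reprove their result~\cite[Theorem~1.1]{CO}, which is the case $n\ne2$ of the following statement.

\begin{theorem}\label{thm:main}
If $n=2$, assume that $\chi$ is not a nonzero multiple of the characteristic of $\K$. Then $\mu$ induces a product on $\ol\HH_*\Lambda$, and the loop coproduct has extensions to $\ol\HH_*\Lambda$, described below, which are independent of all choices if $H_1M=0$. For each of these extensions $\lambda$, the quadruple $(\ol\HH_*\Lambda,\mu,\lambda,\eta)$ is a commutative cocommutative unital infinitesimal anti-symmetric bialgebra. In particular,
\begin{equation}\label{eq:inf}
\lambda\mu=(\mu\otimes1)(1\otimes\lambda)+(1\otimes\mu)(\lambda\otimes1)-(\mu\otimes\mu)(1\otimes\lambda\eta\otimes1).
\end{equation}
\end{theorem}

The extensions are the coproducts $\lambda_v$ attached in~\S\ref{sec:coproduct} to vector fields $v$ on $M$ and, for $n\ge3$, all their modifications
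\begin{equation}\label{eq:modified}
\lambda_{v,c}=\lambda_v+(\mu\otimes1)(1\otimes c)-(1\otimes\mu)(\tau c\otimes1),\qquad c\in H_1(M\times M),
\end{equation}
where $\tau$ is the graded flip. Formula~\eqref{eq:modified} is the ambiguity of the extension found in~\cite[\S4.3]{CO}; see Remark~\ref{rem:comparison}.

The idea is to use the flow $f_a$ of $v$ to replace $\Lambda$ by the spaces of \emph{twisted loops}
$$
\Lambda^a=\{\text{paths from some point $p$ to $f_a(p)$}\},\qquad a\in\R,
$$
all of which are homotopy equivalent to $\Lambda$. Cutting a path in $\Lambda^{a+b}$ when it passes through $f_a(p)$ gives a path in $\Lambda^a$ and a path in $\Lambda^b$, and hence a coproduct $\lambda_{a,b}$. The pieces do not have to be closed up, so successive operations fit together exactly. Coassociativity compares the two ways of cutting a path in $\Lambda^3$ into three paths in $\Lambda^1$. A concatenation is cut either in its first or in its second part, which gives
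\begin{equation}\label{eq:leibniz-intro}
\lambda_{1,1}\mu=(1\otimes\mu)(\lambda_{1,1}\otimes1)+(\mu\otimes1)(1\otimes\lambda_{-1,1}).
\end{equation}
Inserting the unit expresses $\lambda_{-1,1}$ through $\lambda_{1,1}=\lambda_v$, and~\eqref{eq:inf} follows.

The proof in~\cite{CO} first establishes the axioms on the reduced symplectic homology of certain Weinstein domains, using Floer problems parametrized by polytopes of dimension up to three. It then transfers them to $\Lambda$ by the Viterbo isomorphism, whose compatibility with coproducts is proved in~\cite{CHO}. An algebraic analogue for pre-Calabi--Yau categories is due to Rivera, Takeda and Wang~\cite{RTW}; see~\cite{RT} for a comparison of such algebraic operations with the geometric ones. We use none of these results. From string topology we take only the definitions of the two operations and the fact that $\mu$ is associative, commutative and unital. Our argument concerns loop spaces, and does not reprove the statement about general Weinstein domains in~\cite[Theorem~1.3]{CO}.

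Several ingredients have appeared before. The perturbation of the coproduct by a vector field is due to Cieliebak, Hingston and Oancea~\cite{CHO} and, for $\chi=0$, to Naef and Willwacher~\cite{NW}. Stegemeyer~\cite{St} defined products and coproducts for paths twisted by an involution, and showed that a fixed point free involution homotopic to the identity gives a lift of the loop coproduct. The triangle in~\S\ref{sec:coass} and the rotation in~\S\ref{sec:cocomm} are the usual devices for the coproduct relative to $\Lambda_0$, cf.~\cite{GH,HW}, and Lemma~\ref{lem:ideal} goes back to Tamanoi~\cite{Ta}. What we add is the use of the whole family $\Lambda^a$ to prove the relations, together with the arguments that deal with the zero of $v$ when $\chi\ne0$.

In~\S\ref{sec:gysin} we fix a language for cap products. The operations are defined in~\S\ref{sec:operations}, and Theorem~\ref{thm:main} is proved in~\S\ref{sec:bialgebra}. Appendix~\ref{sec:signs} records the signs caused by the degree shift.

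\section{Gysin maps}\label{sec:gysin}

{\bf Convention on homology.}
We need to work with arbitrary closed subsets. Cohomology is therefore sheaf (\v Cech) cohomology, and the homology of a compact Hausdorff pair is the dual of its cohomology. For a Hausdorff space $S$ and a closed subset $C$ we put $H_*(S,C)=\varinjlim H_*(X,X\cap C)$, where $X$ runs over the compact subsets of $S$. This theory is exact and homotopy invariant. It agrees with singular homology on pairs of CW type, and it satisfies the K\"unneth formula when one factor is of CW type. We abbreviate $H_*(Z,Z\cap C)$ to $H_*(Z,C)$.

For a locally closed subset $Y$ of a space $T$, let $\K_Y$ be the constant sheaf on $Y$ extended by zero; see~\cite{Iv} for the basic properties of these sheaves. Let $Z,A\subset T$ and $B\subset Z\cap A$ be closed. By a \emph{Gysin class} we mean a morphism
$$
\theta:\K_{Z\sm B}\to\K_{T\sm A}[k]
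$$
in the derived category of sheaves on $T$. Given a map $e:S\to T$ and a closed set $C\subset S$, we pull $\theta$ back, tensor with $\K_{S\sm C}$, take cohomology over compact subsets and dualize. The result is a map
\begin{equation}\label{eq:gysin}
\theta\,\cap\ :\ H_*(S,e^{-1}A\cup C)\to H_{*-k}(e^{-1}Z,e^{-1}B\cup C).
\end{equation}
If $A=B=\emptyset$, then $\theta$ is an element of $H^k(T,T\sm Z)$ and~\eqref{eq:gysin} is the cap product. Functoriality of pullback and tensor product gives the familiar rules in general:
\begin{itemize}
\item[(G1)] The map~\eqref{eq:gysin} is natural in $(S,C)$. In particular, an operation built from it is unchanged when its data vary in a continuous family.
\item[(G2)] The maps~\eqref{eq:gysin} commute with cross products and with each other, with Koszul signs.
\item[(G3)] Applying $\theta$ and then a Gysin class on $Z$ amounts to applying a single Gysin class on $T$, their composite.
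\end{itemize}

\begin{definition}
A \emph{refinement} of $\theta\in H^k(T,T\sm Z)$ relative to $(A,B)$ is a Gysin class $\tilde\theta:\K_{Z\sm B}\to\K_{T\sm A}[k]$ such that $\theta$ and $\tilde\theta$ induce the same morphism $\K_{Z\sm B}\to\K_T[k]$.
\end{definition}

\begin{lemma}\label{lem:refine}
(i) If $C\supset e^{-1}A$, then $\tilde\theta$ and $\theta$ induce the same map~\eqref{eq:gysin}.

(ii) A refinement exists if $\theta$ restricts to zero in $H^k(A\sm B,A\sm Z)$. It is unique if $H^{k-1}(A\sm B,A\sm Z)=0$.
\end{lemma}

\begin{proof}
(i) The inclusions $\K_{Z\sm B}\to\K_Z$ and $\K_{T\sm A}\to\K_T$ become identities after pulling back and tensoring with $\K_{S\sm C}$.

(ii) Apply $\mathrm{Ext}^*(\K_{Z\sm B},-)$ to $0\to\K_{T\sm A}\to\K_T\to\K_A\to0$, and use $\mathrm{Ext}^*(\K_{Z\sm B},\K_A)=H^*(A\sm B,A\sm Z)$.
\end{proof}

If $B=Z\cap A$, then adding $e^{-1}A$ to $C$ does not change~\eqref{eq:gysin}. In that case a refinement acts as the ordinary relative cap product with $\theta$.

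Let $u\in H^n(M^2,M^2\sm\Delta)$ be the Thom class of the diagonal. For maps $g,h:S\to M$ we write $u(g,h)$ for its pullback. Then $u(h,g)=(-1)^nu(g,h)$, and $u(fg,fh)=u(g,h)$ for every diffeomorphism $f$ isotopic to the identity.

\section{Operations on twisted loops}\label{sec:operations}

We work with the unshifted groups $H=H_*\Lambda$ and $\ol H=H/\K\chi[q]$, and with operations $m$ and $\ell$ of degrees $-n$ and $1-n$. Their shifts are $\mu$ and $\lambda$.

\subsection{Twisted loop spaces}

Define subsets $Q\subset N\subset\{q\}$ by
$$
N=\emptyset\iff\chi=0\text{ in }\mathbb{Z},\qquad\qquad Q=\emptyset\iff\chi=0\text{ in }\K.
$$
Thus $\ol H=H_*(\Lambda,Q)$. We have $Q=N$ unless $\chi$ is a nonzero multiple of the characteristic of $\K$, which we call the \emph{modular case}.

By Hopf's theorem there is a smooth vector field $v$ with zero set $N$. Let $f_a$ be its flow. The periods of its nonconstant closed orbits are bounded away from zero~\cite{Yo}. After scaling $v$ down we may therefore assume, and always do, that
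$$
\mathrm{Fix}(f_a)=N\qquad\text{for }0<|a|\le3.
$$
For such $a$, the Lefschetz--Hopf theorem gives
\begin{equation}\label{eq:index}
u(f_a,\mathrm{id})=\pm\chi\,u(\mathrm{id},q)\in H^n(M,M\sm\{q\}).
\end{equation}
We write $\Gamma_a\subset M^2$ for the graph of $f_a$.

All paths are Moore paths, so concatenation $\con(\alpha,\beta)=\alpha\beta$ is strictly associative and unital. For $t\in I=[0,1]$, let $\gamma_t$ be the point that $\gamma$ reaches after the fraction $t$ of its duration, and let $\cut(t,\gamma)=(\gamma',\gamma'')$ be the decomposition $\gamma=\gamma'\gamma''$ at that moment. Put
$$
\Lambda^a=\{\gamma\mid\gamma_1=f_a\gamma_0\}.
$$
Pulling back the endpoint fibration along $(a,p)\mapsto(p,f_ap)$ and projecting to $\R$ exhibits these spaces as the fibres of a fibration over $\R$, with $\Lambda^0\simeq\Lambda$. A point of $N$, seen as a path of duration zero, lies in every fibre. We can thus identify $H_*\Lambda^a=H$ and $H_*(\Lambda^a,Q)=\ol H$ for all $a$.

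\subsection{The product}

Define $m:H_*\Lambda^a\otimes H_*\Lambda^b\to H_*\Lambda^{a+b}$ by
$$
m(x\otimes y)=\con_*\bigl(u(\alpha_1,\beta_0)\cap(x\times y)\bigr),
$$
where $(\alpha,\beta)$ denotes a point of $\Lambda^a\times\Lambda^b$. By (G1) this map does not depend on $(a,b)$. For $a=b=0$ it is the definition of the loop product by the Thom class, cf.~\cite[Theorem~A]{HW}.

\begin{lemma}\label{lem:ideal}
The loop product descends to $\ol H$.
\end{lemma}

\begin{proof}
We may assume $\chi\ne0$ in $\K$. For $x\in H_*\Lambda^2$ and $q\in\Lambda^{-1}$, the product $z=m(x\otimes[q])$ is the image of $u(\gamma_0,q)\cap x$ in $H_*\Lambda^1$. Apply the map
$$
\cut_*\bigl(u(f_1\gamma_0,\gamma_t)\cap\,\cdot\,\bigr):H_*(I\times\Lambda^2)\to H_*(\Lambda^1\times\Lambda^1)
$$
to the equal classes $[0]\times x$ and $[1]\times x$. By~\eqref{eq:index} we obtain $\chi\,[q]\otimes z=\pm\chi\,z\otimes[q]$. Hence $z$ is a multiple of $[q]$.
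\end{proof}

\subsection{The coproduct defined by a vector field}\label{sec:coproduct}

Let $J$ be either the square $[0,2]^2$ or a single pair $(a,b)$ with $0<|a|,|b|\le2$. In $J\times I\times M^2$, with coordinates $(a,b,t,p,p')$, consider
\begin{gather*}
Z=\{p'=f_ap\},\qquad A=\{t=0,\ p'=p\}\sqcup\{t=1,\ p'=f_{a+b}p\},\\
B=A\cap\{p\in Q\}.
\end{gather*}

\begin{lemma}\label{lem:utilde}
The class $u(f_ap,p')$ has a unique refinement $\tilde u$ relative to $(A,B)$.
\end{lemma}

\begin{proof}
The part of the pair $(A\sm B,A\sm Z)$ over $t=0$ is
$$
\bigl(J\times(M\sm Q),\ \{a\ne0\}\times(M\sm N)\bigr).
$$
The part over $t=1$ is the same with $b$ in place of $a$. Each has the cohomology of $(M\sm Q,M\sm N)$, which vanishes if $Q=N$. In the modular case it is concentrated in degree $n$, where our class restricts to zero by~\eqref{eq:index}. Now apply Lemma~\ref{lem:refine}(ii).
\end{proof}

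For $(a,b)\in J$, use~\eqref{eq:gysin} with $S=I\times\Lambda^{a+b}$, $C=I\times Q$ and $e(t,\gamma)=(a,b,t,\gamma_0,\gamma_t)$. Then $e^{-1}A=\p I\times\Lambda^{a+b}$. Cutting sends $e^{-1}Z$ to $\Lambda^a\times\Lambda^b$, and on $e^{-1}B\cup C$ one of the two pieces lies in $Q$. So the following makes sense.

\begin{definition}
The coproduct $\ell_{a,b}:\ol H\to\ol H\otimes\ol H$ is
$$
\ell_{a,b}(x)=\cut_*\bigl(\tilde u\cap([I]\times x)\bigr).
$$
\end{definition}

By uniqueness of $\tilde u$, the two choices of $J$ give the same map when both apply. By (G1), the map $\ell_{a,b}$ is the same for all $(a,b)\in[0,2]^2$. We call it $\ell$, and its shift $\lambda_v$. If $Q=N$ and $ab\ne0$, then $B=Z\cap A$, so one may simply read $u$ for $\tilde u$.

\begin{proposition}\label{prop:extends}
The coproduct $\ell$ extends the loop coproduct, that is, the projection $\ol H\to H_*(\Lambda,\Lambda_0)$ intertwines the two. If $H_1M=0$, then $\ell$ is independent of $v$ and $q$.
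\end{proposition}

\begin{proof}
Take $a=b=0$. After enlarging $C$ to $\p I\times\Lambda^0\cup I\times\Lambda_0$, Lemma~\ref{lem:refine}(i) replaces $\tilde u$ by $u(\gamma_0,\gamma_t)$. The resulting formula is the definition of the loop coproduct, cf.~\cite[Theorem~A]{HW}.

Over $a=b=0$ we have $Z=I\times\Delta$ and $A=\p I\times\Delta$, so $v$ enters only through the choice of a refinement of $u$. If $H_1M=0$ there is only one such refinement, because
$$
H^{n-1}(A\sm B,A\sm Z)=H^{n-1}(M\sm Q)^{\oplus2}\cong H_1(M,Q)^{\oplus2}=0.
$$
Finally, any two base points are related by a diffeomorphism isotopic to the identity, which acts trivially on $\ol H$.
\end{proof}

\begin{remark}\label{rem:comparison}
For an ordinary loop $\alpha$, the substitution $\gamma_t=f_{2t}\alpha_t$ turns the condition $\gamma_t=f_1\gamma_0$ in $\ell_{1,1}$ into $\alpha_t=f_{1-2t}\alpha_0$. This is the condition that defines the extended coproduct in~\cite{CHO}, for the path of vector fields $(1-2t)v$ from $v$ to $-v$. There the zeroes are nondegenerate and gathered near the base point; here they are merged into one. The extensions of~\cite{CO} are indexed by continuation data, of which vector fields are a special case, and by~\cite[\S4.3]{CO} a change of data adds a term of the form shown in~\eqref{eq:modified}. This is why we include all the $\lambda_{v,c}$. No proof below depends on this remark.
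\end{remark}

\section{Bialgebra structure on reduced loop homology}\label{sec:bialgebra}

\subsection{The axioms}

Let $\mu$ be an associative product of degree $0$ with unit $\eta$, and let $\lambda$ be a coproduct of odd degree. According to~\cite[Definition~6.1]{CO}, they form a \emph{unital infinitesimal anti-symmetric bialgebra} if they satisfy coassociativity $(\lambda\otimes1)\lambda=-(1\otimes\lambda)\lambda$, the unital infinitesimal relation~\eqref{eq:inf}, and unital anti-symmetry:
\begin{align*}
&(1\otimes\mu)(\tau\lambda\otimes1)-(\mu\tau\otimes1)(1\otimes\lambda)+(\mu\tau\otimes\mu)(1\otimes\lambda\eta\otimes1)\\
&\ =\tau(1\otimes\mu\tau)(\lambda\otimes1)-\tau(\mu\otimes1)(1\otimes\tau\lambda)-\tau(\mu\otimes\mu\tau)(1\otimes\lambda\eta\otimes1).
\end{align*}
Commutativity and cocommutativity mean $\mu\tau=\mu$ and $\tau\lambda=-\lambda$. Given these and~\eqref{eq:inf}, the two sides of the last axiom are $-\lambda\mu$ and $\tau\lambda\mu$, so it holds automatically, as observed in~\cite{CO}. This leaves three identities to prove. We treat $\lambda_v$ in the next three subsections and $\lambda_{v,c}$ in~\S\ref{sec:modified}.

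\subsection{Coassociativity}\label{sec:coass}

\begin{proposition}\label{prop:coass}
Under the hypothesis of Theorem~\ref{thm:main},
$$
(\ell\otimes1)\ell=(-1)^{n-1}(1\otimes\ell)\ell.
$$
\end{proposition}

\begin{proof}
Let $\Sigma=\{(s,t)\mid0\le s\le t\le1\}$, and map $\Sigma\times\Lambda^3$ to $M^3$ by $(p_0,p_1,p_2)=(\gamma_0,\gamma_s,\gamma_t)$. For $i=1,2$ put $Z_i=\{p_i=f_ip_0\}$ and $u_i=u(f_ip_0,p_i)$. Over $Z_1\cap Z_2$, cutting at $s$ and $t$ produces three paths in $\Lambda^1$. If $(s,t)\in\p\Sigma$, one of them lies in $N$.

Suppose first that $Q=N$. The operation $(\ell_{1,1}\otimes1)\ell_{2,1}$ cuts at $t$ using $u_2$, and then at $s=rt$, $r\in I$, using $u_1$. The operation $(1\otimes\ell_{1,1})\ell_{1,2}$ cuts at $s$ using $u_1$, and then at $t=s+r(1-s)$ using $u(f_1p_1,p_2)$, which equals $u_2$ on $Z_1$. The maps $(r,t)\mapsto(rt,t)$ and $(r,s)\mapsto(s,s+r(1-s))$ from $(I^2,\p I^2)$ to $(\Sigma,\p\Sigma)$ have degrees $1$ and $-1$. Hence (G1) and (G2) give
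\begin{equation}\label{eq:triple}
\begin{aligned}
(\ell\otimes1)\ell(x)&=(-1)^n\,\cut_*\bigl(u_1\cap u_2\cap([\Sigma]\times x)\bigr),\\
(1\otimes\ell)\ell(x)&=(-1)^{n+1}\,\cut_*\bigl(u_2\cap u_1\cap([\Sigma]\times x)\bigr).
\end{aligned}
\end{equation}
The claim follows from $u_1u_2=(-1)^nu_2u_1$.

In the modular case we must check that this last identity survives refinement. Here $Q=\emptyset$ and $n\ge3$. Write $H_o^*(Y)=H^*(Y,Y\sm\{o\})$, where $o$ is the point $(q,q)$ or $(q,q,q)$.

We first make the refinements independent of $t$. For $(a,b)=(1,1)$, $(2,1)$ or $(1,2)$, the graphs $\Gamma_0$, $\Gamma_a$, $\Gamma_{a+b}$ meet pairwise in $o$. By Mayer--Vietoris, $H^n_o(\Gamma_0\cup\Gamma_{a+b})=H^n_o(\Gamma_0)\oplus H^n_o(\Gamma_{a+b})$. So by~\eqref{eq:index} and Lemma~\ref{lem:refine}(ii), the class $u(f_ap,p')$ on $M^2$ has a refinement $\hat u_{a,b}$ relative to $(\Gamma_0\cup\Gamma_{a+b},\emptyset)$. By the uniqueness in Lemma~\ref{lem:utilde}, it induces $\tilde u$.

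Now $\p\Sigma\times\Lambda^3$ is mapped into the union $F$ of
$$
F_1=\{p_0=p_1\},\qquad F_2=\{p_1=p_2\},\qquad F_3=\{p_2=f_3p_0\}.
$$
The class $\hat u_{2,1}(p_0,p_2)$ is relative to a set containing $F_3$, and on $Z_2$ the class $\hat u_{1,1}(p_0,p_1)$ is relative to $F_1\cup F_2$. By (G3) their composite gives a refinement of $u_1u_2$ relative to $(F,\emptyset)$. Likewise $\hat u_{1,2}(p_0,p_1)$ is relative to a set containing $F_1$, and on $Z_1$ the class $\hat u_{1,1}(p_1,p_2)$ is relative to $F_2\cup F_3$. Their composite gives a refinement of $u_2u_1$ relative to $(F,\emptyset)$. Formulas~\eqref{eq:triple} hold with these two refinements.

Since $Z_1\cap Z_2\cap F=\{o\}$, Lemma~\ref{lem:refine}(ii) shows that they agree up to the sign $(-1)^n$ provided $H_o^{2n-1}(F)=0$. The $F_i$ are manifolds of dimension $2n$, their pairwise intersections are manifolds of dimension $n$, and their triple intersection is $\{o\}$. By Mayer--Vietoris, $H^*_o(F)$ is concentrated in degrees $2n$, $n+1$ and $2$. None of these equals $2n-1$.
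\end{proof}

\subsection{The unital infinitesimal relation}\label{sec:inf}

When $Q\ne\emptyset$, a concatenation can be cut exactly at its junction. We will discard such cuts by a dimension count.

\begin{lemma}\label{lem:carrier}
Every class in $H_i\Lambda^a$ comes from a compact subset $X$ such that $\{\gamma\in X\mid\gamma_0=q\}$ has covering dimension at most $i-n$, and is empty if $i<n$.
\end{lemma}

\begin{proof}
For $a=0$ the class comes from a finite dimensional manifold of closed geodesic polygons with short sides, cf.~\cite[\S\S16--17]{Mi}. Represent it there by a smooth singular cycle whose simplices, with all their faces, are transverse to $\{\gamma_0=q\}$, and let $X$ be its support. The set in question is a finite union of smooth images of compact $(i-n)$-manifolds with corners. Its Hausdorff dimension, and hence its covering dimension~\cite[Ch.~VII]{HuW}, is at most $i-n$. For general $a$, embed $X$ in $\Lambda^a$ by $\gamma\mapsto(t\mapsto f_{at}\gamma_t)$.
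\end{proof}

\begin{proposition}\label{prop:leibniz}
On $\ol H\otimes\ol H$ we have
$$
\ell m=(1\otimes m)(\ell\otimes1)+(m\otimes1)(1\otimes\ell_{-1,1}).
$$
\end{proposition}

\begin{proof}
Take $x\in H_iX$ and $y\in H_jY$, where $X\subset\Lambda^2$ and $Y\subset\Lambda^0$ are as in Lemma~\ref{lem:carrier}. Let $D\in\ol H\otimes\ol H$ be the difference of the two sides on $x\otimes y$. Put
$$
K=Q\cup\{\alpha\in X\mid\alpha_0\in Q\},\qquad L=Q\cup\{\beta\in Y\mid\beta_0\in Q\}.
$$
These sets consist of loops based at a zero of $v$, so they lie in every $\Lambda^a$. They are empty if $Q$ is.

It suffices to show that $D$ maps to zero in both $H_*(\Lambda^1,K)\otimes\ol H$ and $\ol H\otimes H_*(\Lambda^1,L)$. Indeed, since $\K$ is a field, $D$ then comes from $H_*(K,Q)\otimes H_*(L,Q)$. This space vanishes in degrees above $i+j-2n$, while $D$ has degree $i+j-2n+1$.

Let $P=\{(\alpha,\beta)\in X\times Y\mid\alpha_1=\beta_0\}$ and $w=u(\alpha_1,\beta_0)\cap(x\times y)\in H_*P$. By (G1) we may compute $\ell_{1,1}m(x\otimes y)=\ell_{1,1}(\con_*w)$ on $I\times P$. We may also reparametrize the cutting time by $t\in[0,2]$, so that $[0,1]$ runs through $\alpha$ and $[1,2]$ through $\beta$, since the two parametrizations are joined by a linear homotopy.

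The proof of Lemma~\ref{lem:utilde}, with three parts instead of two, gives a refinement $\tilde u$ of $u(f_1p,p')$ on $[0,2]\times M^2$ for
$$
A=\{0\}\times\Gamma_0\ \cup\ \{1,2\}\times\Gamma_2,\qquad B=A\cap\{p\in Q\}.
$$
It computes the image of $\ell_{1,1}(\con_*w)$, by Lemma~\ref{lem:refine}(i) if $Q=N$ and by uniqueness otherwise. Again by uniqueness, it restricts over $[0,1]$ to the refinement defining $\ell_{1,1}$ on $\alpha$. Over $[1,2]$ it restricts to the one defining $\ell_{-1,1}$ on $\beta$, because $f_1\alpha_0=f_{-1}\beta_0$ on $P$.

Over the part of $B$ at $t=1$, the pieces $(\alpha,\beta)$ lie in $K\times L$. In either of our two groups we can therefore split the interval:
$$
\ell m(x\otimes y)=\cut_*\bigl(\tilde u\cap([0,1]\times w)\bigr)+\cut_*\bigl(\tilde u\cap([1,2]\times w)\bigr).
$$
The pieces are $(\alpha',\alpha''\beta)$ in the first term and $(\alpha\beta',\beta'')$ in the second. By (G2), in each term we may apply $u(\alpha_1,\beta_0)$ last instead of first, at the cost of the sign $(-1)^{n(1-n)}=1$. By (G1) the two terms then become
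$$
(1\otimes m)(\ell_{1,1}\otimes1)(x\otimes y)\qquad\text{and}\qquad(m\otimes1)(1\otimes\ell_{-1,1})(x\otimes y).
$$

Let us specify the relative groups in this last step. For the target $H_*(\Lambda^1,K)\otimes\ol H$, we read $\ell_{1,1}(x)$ in $H_*(\Lambda^1,K)\otimes H$ in the first term, and we read $m$ as a map $H_*X\otimes H_*(\Lambda^{-1},Q)\to H_*(\Lambda^1,K)$ in the second. For the target $\ol H\otimes H_*(\Lambda^1,L)$, we read $m$ as a map $H_*(\Lambda^1,Q)\otimes H_*Y\to H_*(\Lambda^1,L)$ in the first term, and $\ell_{-1,1}(y)$ in $H\otimes H_*(\Lambda^1,L)$ in the second. All these readings are compatible with the operations on $\ol H$, because $H\to\ol H$ is onto and multiplicative. So $D$ maps to zero in both groups.
\end{proof}

\begin{corollary}\label{cor:inf}
The coproduct $\lambda=\lambda_v$ satisfies~\eqref{eq:inf}.
\end{corollary}

\begin{proof}
After the shift, Proposition~\ref{prop:leibniz} is~\eqref{eq:leibniz-intro}. Taking the unit as first input gives $\lambda_{-1,1}=\lambda-(1\otimes\mu)(\lambda\eta\otimes1)$. Substitute this back into~\eqref{eq:leibniz-intro}.
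\end{proof}

\subsection{Cocommutativity}\label{sec:cocomm}

\begin{proposition}\label{prop:cocomm}
We have $\tau\ell=(-1)^{n-1}\ell$.
\end{proposition}

\begin{proof}
Take $a=b=1$. Define a self-map of $(I,\p I)\times\Lambda^2$ by
$$
\rho(t,\gamma)=\bigl(1-t,\ \gamma''\,f_2(\gamma')\bigr),\qquad(\gamma',\gamma'')=\cut(t,\gamma).
$$
Using $\cut(rt,\gamma)$, $r\in I$, in this formula deforms $\rho$ to $(t,\gamma)\mapsto(1-t,\gamma)$. So $\rho_*([I]\times x)=-[I]\times x$ for $x\in H_*\Lambda^2$.

The map $\rho$ covers the homeomorphism $(t,p,p')\mapsto(1-t,p',f_2p)$ of $I\times M^2$. This preserves $Z$, $A$ and $B$, and pulls $u(f_1p,p')$ back to $u(f_1p',f_2p)=(-1)^nu(f_1p,p')$. By uniqueness it pulls $\tilde u$ back to $(-1)^n\tilde u$. Finally, $\cut\circ\rho=(\gamma'',f_2(\gamma'))$, and $f_2$ acts trivially on $H_*(\Lambda^1,Q)$. Thus (G1) gives $-\ell(x)=(-1)^n\tau\ell(x)$.
\end{proof}

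\subsection{The modified coproducts}\label{sec:modified}

By Appendix~\ref{sec:signs}, the preceding results say that $\lambda_v$ is coassociative and cocommutative and satisfies~\eqref{eq:inf}. The passage to $\lambda_{v,c}$ is algebraic.

\begin{proposition}\label{prop:modified}
Let $n\ge3$ and $c\in H_1(M\times M)$. Then $\lambda_{v,c}$ extends the loop coproduct, is coassociative and cocommutative, and satisfies~\eqref{eq:inf}.
\end{proposition}

\begin{proof}
We compute in the tensor powers of the graded commutative algebra $\ol\HH_*\Lambda$. Subscripts indicate tensor positions, so that $x_1=x\otimes1$ and $c_{21}=\tau c$. The element $c$ is odd, and $\lambda_{v,c}=\lambda+\kappa$ with $\lambda=\lambda_v$ and
$$
\kappa(x)=c_{12}x_1-c_{21}x_2.
$$
Relation~\eqref{eq:inf} reads
\begin{equation}\label{eq:inf-elements}
\lambda(xy)=\lambda(x)y_2+(-1)^{|x|}x_1\lambda(y)-\lambda(1)x_1y_2.
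\end{equation}
It is linear in $\lambda$, and each of the two summands of $\kappa$ satisfies it. Moreover $\tau\kappa=-\kappa$, and $\kappa(x)$ maps to zero in $\HH_*(\Lambda,\Lambda_0)^{\otimes2}$. Only coassociativity remains.

Let $V$ be the span of the classes of unshifted degree at most $1$. Then $c$ and $\lambda(1)$ lie in $V\otimes V$. Since $n\ge3$, we have $V\cdot V=0$ and $\lambda(V)=0$ for degree reasons. Put $w=\lambda(x)$. For $z\in V$, applying~\eqref{eq:inf-elements} to $zx$ and to $xz$ gives
\begin{equation}\label{eq:central}
\lambda(zx)=(-1)^{|z|}z_1w=(-1)^{|z|}z_2w.
\end{equation}
Therefore
\begin{align*}
(\kappa\otimes1)\lambda(x)&=c_{12}w_{13}-c_{21}w_{23},&(\lambda\otimes1)\kappa(x)&=-c_{23}w_{12},\\
(1\otimes\kappa)\lambda(x)&=c_{23}w_{12}-c_{32}w_{13},&(1\otimes\lambda)\kappa(x)&=c_{21}w_{23}.
\end{align*}
The sum of these four expressions is $(c_{12}-c_{32})w_{13}$, which vanishes by the second equality in~\eqref{eq:central}. Every term of $(\kappa\otimes1)\kappa$ and of $(1\otimes\kappa)\kappa$ contains a product of two elements of $V$, so these vanish too. Hence $\lambda+\kappa$ is coassociative.
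\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The product descends by Lemma~\ref{lem:ideal}. The coproduct $\lambda_v$ is an extension by Proposition~\ref{prop:extends}, and it satisfies the axioms by Proposition~\ref{prop:coass}, Corollary~\ref{cor:inf} and Proposition~\ref{prop:cocomm}. Proposition~\ref{prop:modified} gives the same for $\lambda_{v,c}$. If $H_1M=0$, then $c=0$, and $\lambda_v$ is independent of choices by Proposition~\ref{prop:extends}.
\end{proof}

\appendix

\section{Sign conventions}\label{sec:signs}

The signs attached to the two operations vary in the literature. Ours are those dictated by the Koszul rule. Let $\sigma:H_*\Lambda\to\HH_*\Lambda$ be the identity, regarded as a map of degree $-n$. The shifted operations are defined by
$$
\mu\,\sigma^{\otimes2}=\sigma\,m,\qquad\lambda\,\sigma=\sigma^{\otimes2}\ell,
$$
and likewise for $\lambda_{a,b}$. The sign of $u$ is chosen so that $\sigma[M]$ is the unit. We have $\tau\sigma^{\otimes2}=(-1)^n\sigma^{\otimes2}\tau$ and
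\begin{align*}
(\lambda\otimes1)\sigma^{\otimes2}&=\sigma^{\otimes3}(\ell\otimes1),&(1\otimes\lambda)\sigma^{\otimes2}&=(-1)^n\sigma^{\otimes3}(1\otimes\ell),\\
(1\otimes\mu)\sigma^{\otimes3}&=\sigma^{\otimes2}(1\otimes m),&(\mu\otimes1)\sigma^{\otimes3}&=(-1)^n\sigma^{\otimes2}(m\otimes1).
\end{align*}
So Propositions~\ref{prop:coass}, \ref{prop:leibniz} and~\ref{prop:cocomm} turn into $(\lambda\otimes1)\lambda=-(1\otimes\lambda)\lambda$, equation~\eqref{eq:leibniz-intro}, and $\tau\lambda=-\lambda$.

\end{document}
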